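\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\fidim}{\operatorname{fidim}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\domdim}{\operatorname{domdim}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
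\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\n}{\mathfrak{n}}

\begin{document}

\title[Cohen-Macaulay stable endomorphism algebras]{Cohen-Macaulay stable endomorphism algebras and\\ a characterisation of simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Iyama and Marczinzik proved that contracted preprojective algebras of Dynkin type, and hence all stable endomorphism algebras over simple singularities, are Cohen-Macaulay in the sense of Auslander and Reiten. We determine all isolated hypersurface singularities with this property over an algebraically closed field of characteristic not two: they are those of odd dimension and the simple ones. The restriction on the characteristic is necessary.

We also extend their theorem to all $\tau$-stable objects in triangulated categories with finitely many indecomposable objects, over any field. Finally, we show that a question of Auslander and Reiten on $d$-th syzygies, which they answered negatively for $d=2$, has a negative answer for every $d\ge1$.
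\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Over a commutative Cohen-Macaulay local ring with canonical module $\omega$, the functor $-\otimes\omega$ carries the finitely generated modules of finite projective dimension equivalently onto those of finite injective dimension \cite{Sh}. Auslander and Reiten \cite{AR} turned this theorem into a definition.

\begin{definition}
A finite dimensional algebra $A$ is \emph{Cohen-Macaulay} if there is an $A$-bimodule $W$, called a \emph{dualizing module}, such that $-\otimes_AW$ and $\Hom_A(W,-)$ are quasi-inverse equivalences between the modules in $\mod A$ of finite projective dimension and those of finite injective dimension.
\end{definition}

The injective dimension of $W$ on either side is then the finitistic injective dimension $\fidim A$. The obvious examples are the Iwanaga-Gorenstein algebras ($W=A$), the algebras of finitistic dimension zero on both sides ($W=DA$), and their tensor products. Another example is due to Nishida \cite{Ni}. Honma and Usui \cite{HU} showed that truncated path algebras and Nakayama algebras give nothing beyond the obvious examples.

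The main source of further examples is a theorem of Chan, Iyama and Marczinzik \cite[Theorem 4.2]{CIM}, surveyed in \cite{CIM2}. It says that $e\Pi e$ is Cohen-Macaulay of finitistic dimension $0$ or $2$ whenever $\Pi$ is a preprojective algebra of Dynkin type and $e$ is an idempotent. These algebras are the stable endomorphism algebras of maximal Cohen-Macaulay modules over simple surface singularities. It follows that, in characteristic zero, all stable endomorphism algebras over simple singularities are Cohen-Macaulay \cite[Theorem 4.4]{CIM}.

The stable endomorphism algebras over a hypersurface are all finite dimensional exactly when the singularity is isolated. Our main result finds the precise range of the above theorem in this class.

\begin{theorem}[Theorem \ref{main}]\label{intro main}
Let $k$ be an algebraically closed field of characteristic not $2$, and let $R=k[[x_0,\dots,x_n]]/(f)$ be an isolated hypersurface singularity. The following conditions are equivalent.
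\begin{enumerate}[\rm(i)]
\item $\underline{\End}_R(M)$ is a Cohen-Macaulay algebra for every maximal Cohen-Macaulay $R$-module $M$.
\item $n$ is odd, or $R$ has finite Cohen-Macaulay type.
\end{enumerate}
\end{theorem}

The hypersurfaces of finite Cohen-Macaulay type are the simple singularities \cite{BGS,Kn,GK}. So in even dimension, condition (i) characterises the simple singularities. In characteristic $2$ the theorem is false, see Example \ref{char 2}.

The difficult implication is (i)$\Rightarrow$(ii), and its proof has two parts. First we deform a module along its Auslander-Reiten tube to show that some module $X$ is not isomorphic to its syzygy. Then we construct modules $N$ such that $\underline{\End}_R(N\oplus X)$ has only one non-injective indecomposable projective module. For such an algebra, the Cohen-Macaulay property forces a periodicity which bounds the number of summands of $N$. The Harada-Sai lemma shows that no such bound exists.

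The implication (ii)$\Rightarrow$(i) comes from the following extension of \cite[Theorem 4.2]{CIM}.

\begin{theorem}[Theorem \ref{finite}]\label{intro finite}
Let $\T$ be a Hom-finite Krull-Schmidt triangulated category over a field, with finitely many indecomposable objects. If $M\in\T$ satisfies $\tau M\simeq M$, then $\End_\T(M)$ is Cohen-Macaulay of finitistic dimension $0$ or $2$.
\end{theorem}

Contracted preprojective algebras of Dynkin type arise for the orbit category $\T=\mathrm{D}^{\mathrm b}(\mod kQ)/\tau$ of a Dynkin quiver $Q$ \cite{Ke}. The theorem also covers stable categories of representation-finite selfinjective algebras, and rational double points in every characteristic. We prove it by showing that the four axioms of the criterion \cite[Theorem 3.4]{CIM} can always be met in this setting.

Our last result concerns the category $\CM A$ of modules $X$ with $\Ext^i_A(X,W)=0$ for all $i>0$. Auslander and Reiten \cite{AR} asked whether a Cohen-Macaulay algebra with $\fidim A=d\ge1$ and $\CM A=\Omega^d(\mod A)$ must be Iwanaga-Gorenstein. Counterexamples with $d=2$ were given in \cite{CIM}. We settle the remaining values of $d$.

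\begin{theorem}[Theorem \ref{all d}]
For every field and every $d\ge1$, there is a Cohen-Macaulay algebra $A$ which is not Iwanaga-Gorenstein and satisfies $\fidim A=\domdim A=d$ and $\CM A=\Omega^d(\mod A)$.
\end{theorem}

For $d\ge2$ these examples belong to the class of minimal Auslander-Cohen-Macaulay algebras, whose study is announced in \cite{CIM}.

Our proof of Theorem \ref{intro main} uses the $2$-periodicity of the stable category throughout, and we leave the following open.

\begin{question}
Which Gorenstein isolated singularities other than hypersurfaces satisfy condition {\rm(i)} of Theorem \ref{intro main}?
\end{question}

\section{Preliminaries}

Algebras are finite dimensional over a field $k$, modules over them are finitely generated right modules, and $D=\Hom_k(-,k)$. We write $gf$ for the composite of morphisms $f:X\to Y$ and $g:Y\to Z$, while a path $ab$ means first $a$, then $b$. We write $P_i(X)$ and $I^i(X)$ for the terms of the minimal projective resolution and the minimal injective coresolution of $X$, and $\Omega^{-i}X$ for the cosyzygies. The dominant dimension $\domdim A$ is the least $i$ such that $I^i(A)$ is not projective.

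Call a basic tilting module $T$ \emph{minimal} if no indecomposable summand $T'$ of $T$ embeds in a module in $\add(T/T')$. This means that $DT$ is $\Ext$-maximal in the sense of \cite{CIM}. The next statement collects \cite[Propositions 1.3 and 1.6]{AR} and \cite[Section 1 and Corollary 2.2]{CIM}, written for $T=DW$.

\begin{proposition}\label{criterion}
Let $A$ be a basic algebra.
\begin{enumerate}[\rm(1)]
\item Up to isomorphism $A$ has at most one minimal tilting module. If $A$ is Iwanaga-Gorenstein, it is $DA$.
\item $A$ is Cohen-Macaulay if and only if it has a minimal tilting module $T$ such that $\End_A(T)\simeq A$ and every simple $A$-module embeds in $T$. In this case $\fidim A=\pdim T$.
\item If $A$ is Cohen-Macaulay and $\fidim A=d\le\domdim A$, then $\CM A=\Omega^d(\mod A)$.
\end{enumerate}
\end{proposition}

Triangulated categories are $k$-linear, Hom-finite and Krull-Schmidt, with a Serre functor $\nu$ and Auslander-Reiten translation $\tau=\nu[-1]$. Subcategories are full and closed under sums and summands. We use two general facts.

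\begin{proposition}\label{reduction}
Let $\T$ be a triangulated category.
\begin{enumerate}[\rm(1)]
\item\cite[Proposition 3.6]{CIM} Let $V\to U\to Z\to V[1]$ be a triangle and $W\in\T$. Then $\T(W,U)\to\T(W,Z)$ is surjective if and only if $\T(U,\tau W)\to\T(V,\tau W)$ is surjective.
\item\cite{J} Let $\F=\add F$ satisfy $\tau\F=\F$. Then the ideal quotient $\T/[\F]$ is triangulated, and $\tau$ induces its Auslander-Reiten translation. If $\langle1\rangle$ denotes its suspension, then $Z\langle-1\rangle$ is the cocone of a right $\F$-approximation of $Z$.
\end{enumerate}
\end{proposition}

Now let $k$ be algebraically closed of characteristic not $2$, let $R$ be an isolated hypersurface singularity of dimension $n$, and let $\T=\underline{\CM}R$. Then $[2]\simeq1$ and $\nu\simeq[n-1]$, see \cite{Y,LW}. We identify $\T$ with the singularity category of $R$, and put
\[V^\pm:=V\oplus V[1],\qquad\mu(V):=\dim_k\T(V,k).\]
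If $V$ has no free summand, then $\mu(V)$ is its minimal number of generators. We have $\mu(V[1])=\mu(V)$, and $\mu$ is subadditive on triangles.

A \emph{bounded family} is an infinite set of pairwise non-isomorphic indecomposable objects on which $\mu$ is bounded. A \emph{tube} is an Auslander-Reiten component consisting of pairwise non-isomorphic objects $X_1,X_2,\dots$ with Auslander-Reiten triangles
\[X_m\to X_{m+1}\oplus X_{m-1}\to X_m\to X_m[1]\qquad(X_0:=0).\]

\begin{proposition}\label{facts}
With this notation, the following assertions hold.
\begin{enumerate}[\rm(1)]
\item If $V$ and $W$ are non-zero in $\T$, then $\T(V^\pm,W)\ne0$.
\item For each $b$ there are integers $h$ and $L$ with the following properties, for indecomposable objects with $\mu\le b$. All morphism spaces between them have dimension at most $h$, and any composite of $L$ radical morphisms between them is zero.
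\item If $n$ is even and $R$ has infinite Cohen-Macaulay type, then every Auslander-Reiten component of $\T$ is a tube, and $\T$ contains a bounded family.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $\T(V^\pm,W)=0$, then all Tate cohomology of the pair $(V,W)$ vanishes. So $\operatorname{Tor}^R_i(\Hom_R(V,R),W)=0$ for $i>0$. Over a hypersurface this forces one of the modules to have finite projective dimension \cite[Theorem 1.9]{HW}.

(2) By the Harada-Sai lemma \cite[Chapter 6]{Y}, there is a system of parameters $\mathbf y$ annihilating $\T$, and for each $b$ an integer $L$, such that any composite of $L$ non-isomorphisms between indecomposable maximal Cohen-Macaulay modules with at most $b$ generators is zero modulo $\mathbf y$. The module $W/\mathbf yW$ is an iterated cone of multiplications by the elements of $\mathbf y$. Hence $W\to W/\mathbf yW$ is a split monomorphism in $\T$, and the composite above is zero in $\T$. Also $\T(V,W)$ embeds in $\T(V,W/\mathbf yW)$, which is a subquotient of $(W/\mathbf yW)^{\mu(V)}$. This gives $h$.

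(3) These are theorems of Dieterich, see \cite{D1} and \cite{D2} respectively.
\end{proof}

\section{Algebras with one non-injective projective module}

In this section we describe the Cohen-Macaulay property for a class of algebras which supplies both our examples and our non-examples. The tilting module below is well known, see for example \cite{IZ}.

\begin{proposition}\label{one vertex}
Let $A$ be a basic algebra with $A_A=Q\oplus P$, where $Q$ is injective and $P$ is indecomposable and not injective. Assume that $d:=\domdim A$ satisfies $1\le d<\infty$, and put $C:=\Omega^{-d}P$. Then $C$ is indecomposable, and
\[A\text{ is Cohen-Macaulay}\iff\End_A(Q\oplus C)\simeq A.\]
In this case $\fidim A=d$ and $\CM A=\Omega^d(\mod A)$. If moreover $C$ is not injective, then $A$ is not Iwanaga-Gorenstein.
\end{proposition}

\begin{proof}
We have an exact sequence
\[0\to P\to I^0(P)\to\dots\to I^{d-1}(P)\to C\to0\]
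whose middle terms lie in $\add Q$. It gives $\pdim C=d$ and $\Ext^i_A(C,C)\simeq\Ext_A^{i+d}(C,P)=0$ for $i>0$. Thus $T:=Q\oplus C$ is a tilting module. Since $Q$ is projective-injective, the sequence also identifies the endomorphism algebras of $P$ and $C$ modulo $[\add Q]$. By minimality $C$ has no summand in $\add Q$, so it is indecomposable.

The injective hull of $C$ is not in $\add Q$. Hence $C$ does not embed in a module in $\add Q$, and $T$ is minimal. For the same reason, the only simple module which does not embed in $Q$ embeds in $C$. Now apply Proposition \ref{criterion}.
\end{proof}

\begin{theorem}\label{all d}
For every field $k$ and every $d\ge1$, there is a Cohen-Macaulay $k$-algebra $A$ which is not Iwanaga-Gorenstein and satisfies $\fidim A=\domdim A=d$ and $\CM A=\Omega^d(\mod A)$.
\end{theorem}

\begin{proof}
In both cases below we apply Proposition \ref{one vertex}.

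(i) Assume $d=1$. Take the quiver with arrows $a:1\to2$, $b:2\to1$ and a loop $c$ at $1$, and define $A$ by the relations
\[ab=c^3,\qquad ba=bca=bc^2a=0.\]
Then $c^3a=bc^3=c^6=0$. A basis of $A$ is given by $e_2$, the $c^i$ with $0\le i\le5$ (where $c^0=e_1$), and the $c^ja$ and $bc^j$ with $0\le j\le2$. The module $Q:=e_1A$ has socle $kc^5$ and dimension $9=\dim Ae_1$, so it is injective.

Left multiplication by $a$ embeds $P:=e_2A$ in $Q$. The cokernel $C$ has basis $e_1,c,c^2,ca,c^2a$, and its socle is spanned by $ca$ and $c^2a$. So $\domdim A=1$, and the indecomposable module $C$ is not injective.

Let $\beta:Q\to C$ be the projection. Let $\gamma:Q\to Q$ and $\alpha:C\to Q$ be induced by left multiplication by $c$ and $c^3$ respectively. Then $\alpha\beta=\gamma^3$ and $\beta\gamma^j\alpha=0$ for all $j\geq0$. For any module $X$ we have $\Hom_A(Q,X)=Xe_1$ and $\Hom_A(C,X)=\{x\in Xe_1\mid xa=0\}$. Therefore $1_C$, the $\gamma^i$ with $0\le i\le5$, and the $\gamma^j\alpha$ and $\beta\gamma^j$ with $0\le j\le2$ form a basis of $\End_A(Q\oplus C)$. Thus this algebra is isomorphic to $A$.

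(ii) Assume $d\ge2$. Let $B$ be the selfinjective Nakayama algebra of Loewy length $4$ whose quiver is the cycle with arrows $j\to j+1$ for $j\in\mathbb Z/(2d-2)$. Let $Y_j$ be the uniserial module of length two with top $j$. Then $\Omega Y_j=Y_{j+2}$, and $\Hom_B(Y_j,Y_0)=0$ unless $j\in\{0,1\}$. Since $2d-2$ is even, the space $\Ext^i_B(Y_0,Y_0)=\underline{\Hom}_B(Y_{2i},Y_0)$ is non-zero for $i\ge1$ exactly when $d-1$ divides $i$. By M\"uller's theorem \cite{Mu}, $A:=\End_B(B\oplus Y_0)$ has dominant dimension $d$.

Let $e\in A$ be the idempotent corresponding to $B$, and put $Q:=eA$ and $P:=(1-e)A$. Then $Pe=Y_0$ and $Ce=\Omega_B^{-d}Y_0=Y_{-2d}$. Since $d\ge2$, the module $C$ has a presentation by modules in $\add eA$. Hence
\[\End_A(Q\oplus C)\simeq\End_B(B\oplus Y_{-2d})\simeq A,\]
where the second isomorphism comes from a rotation of the quiver. The non-projective indecomposable injective $A$-module $I$ satisfies $Ie=D\Hom_B(Y_0,B)=Y_{-3}$. As $-3\ne-2d$ in $\mathbb Z/(2d-2)$, the module $C$ is not injective.
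\end{proof}

\section{Cohen-Macaulay algebras from finite triangulated categories}

In this section $k$ is any field. We call a triangulated category \emph{finite} if it has finitely many indecomposable objects up to isomorphism. A Serre functor then exists automatically, since the endomorphism algebra of an additive generator is selfinjective. We use the following criterion.

\begin{theorem}\cite[Theorem 3.4]{CIM}\label{CIM criterion}
Let $\T$ be a triangulated category with subcategories $\F\subset\M=\add M$. Assume the following conditions.
\begin{enumerate}[\rm(a)]
\item $\tau\M=\M=\M[2]$ and $\tau\F=\F$.
\item The images of $\M$ and $\nu\M$ in $\T/[\F]$ are stable under $\langle2\rangle$.
\item All morphisms $M\to\nu M$ and all morphisms $\nu M\to M$ factor through $\F$.
\item For each proper subcategory $\F'$ of $\F$, there are a morphism $M\to\nu M$ and a morphism $\nu M\to M$, neither of which factors through $\F'$.
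\end{enumerate}
Then $\End_\T(M)$ is Cohen-Macaulay. Its finitistic dimension is $0$ if $\F=\M$, and $2$ otherwise.
\end{theorem}

Over an algebraically closed field, the next lemma can be read off from the known shape of the Auslander-Reiten quiver \cite{XZ,Am}. We give a proof valid over any field.

\begin{lemma}\label{orbits}
Let $\T$ be finite, and let $U,V\in\T$ satisfy $\tau U\simeq U$ and $\tau V\simeq V$. Then $U[2]\simeq U$. Moreover $\T(U,V)=0$ if and only if $\T(V,U)=0$.
\end{lemma}

\begin{proof}
For each $\tau$-orbit $i$ of indecomposable objects, let $M_i$ be the direct sum of its members. Define a permutation $\iota$ by $M_i[1]\simeq M_{\iota i}$, and put
\[c_{ij}:=\dim_k\T(M_i,M_j),\qquad d_i:=\dim_k\bigl(\End_\T(M_i)/\rad\End_\T(M_i)\bigr).\]
The sum of the Auslander-Reiten triangles ending in the orbit $j$ has the form
\[M_j\to\bigoplus_lM_l^{a_{lj}}\to M_j\to M_j[1].\]
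Counting irreducible morphisms gives $d_la_{lj}=d_ja_{jl}$. So $(a_{lj})$ defines a valued graph, possibly with loops, and $\iota$ is an automorphism of it. Since $\T(M_i,\nu M_i)\ne0$ and the radical of $\T$ is nilpotent, $\iota$ preserves each connected component.

Applying $\T(M_i,-)$ to the triangle gives
\begin{equation}\label{cartan}
2c_{ij}-\sum_lc_{il}a_{lj}=d_i(\delta_{ij}+\delta_{\iota i,j}).
\end{equation}
Hence $j\mapsto\sum_ic_{ij}$ is a subadditive function which is additive at no vertex. By \cite{HPR}, each component is a Dynkin diagram or a diagram $A_m$ with a loop at one end. In particular the matrix $(2\delta_{lj}-a_{lj})$ has an inverse $K$ with non-negative entries, and $K_{ij}>0$ exactly when $i$ and $j$ are in the same component. By \eqref{cartan},
\[c_{ij}=d_i(K_{ij}+K_{\iota i,j}).\]
Thus $c_{ij}\ne0$ exactly when $i$ and $j$ are in the same component. This proves the second assertion.

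If $\iota^2\ne1$, then $\iota$ has order three on a component of type $D_4$. For a leaf $i$ of this component we get $c_{ii}=d_i(1+\frac12)$. But for $X$ in the orbit $i$, the quotient $c_{ii}/d_i$ is the length of $\T(X,M_i)$ over $\End_\T(X)$, which is an integer. So $\iota^2=1$.
\end{proof}

\begin{theorem}\label{finite}
Let $\T$ be a finite triangulated category, and let $M\in\T$ satisfy $\tau M\simeq M$. Then $\End_\T(M)$ is Cohen-Macaulay of finitistic dimension $0$ or $2$.
\end{theorem}

\begin{proof}
Put $\M:=\add M$. Let $F\to\nu M$ and $\nu M\to F'$ be minimal right and left $\M$-approximations. Both $F$ and $F'$ are $\tau$-stable. Let $\G$ be a subcategory of $\M$. By minimality, all morphisms $M\to\nu M$ factor through $\G$ if and only if $F\in\G$. Dually, all morphisms $\nu M\to M$ factor through $\G$ if and only if $F'\in\G$.

If $\tau\G=\G$, then these two conditions are equivalent, by Lemma \ref{orbits} applied to the finite triangulated category $\T/[\G]$. Taking $\G=\add F$ and $\G=\add F'$, we obtain $\add F=\add F'=:\F$. Hence conditions (c) and (d) of Theorem \ref{CIM criterion} hold. Conditions (a) and (b) follow from Lemma \ref{orbits} applied to $\T$ and to $\T/[\F]$.
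\end{proof}

\section{Isolated hypersurface singularities}

\subsection{Main result}

\begin{theorem}\label{main}
Let $R$ be an isolated hypersurface singularity of dimension $n$ over an algebraically closed field of characteristic not $2$.
\begin{enumerate}[\rm(1)]
\item If $n$ is odd or $R$ has finite Cohen-Macaulay type, then $\underline{\End}_R(M)$ is Cohen-Macaulay of finitistic dimension $0$ or $2$ for all $M\in\CM R$.
\item Otherwise there is $M\in\CM R$ such that $\underline{\End}_R(M)$ is not Cohen-Macaulay.
\end{enumerate}
\end{theorem}

Part (2) is the combination of the following two results.

\begin{proposition}\label{not self shift}
In the situation of Theorem \ref{main}{\rm(2)}, there is an indecomposable object $X\in\underline{\CM}R$ with $X\not\simeq X[1]$.
\end{proposition}

\begin{proposition}\label{not CM}
In the situation of Theorem \ref{main}{\rm(2)}, assume that such an object $X$ exists. Then $\underline{\End}_R(M)$ is not Cohen-Macaulay for some $M\in\CM R$.
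\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
If $n$ is odd, then $\nu\simeq1$, so all stable endomorphism algebras are selfinjective. If $n$ is even, then $\tau\simeq1$. In this case apply Theorem \ref{finite} when $R$ has finite Cohen-Macaulay type, and Propositions \ref{not self shift} and \ref{not CM} when it does not.
\end{proof}

The proof of part (1) works in any characteristic. Part (2) needs the hypothesis.

\begin{example}\label{char 2}
Let $k$ be algebraically closed of characteristic $2$, and let $R=k[[x,y,z]]/(f)$ with $f=z^2+x^3+y^7$. This is an isolated singularity. For each $\lambda\in k$ we have $f\in(z,x-\lambda y^2,y^3)^2$, so $R$ has infinite Cohen-Macaulay type by \cite{BGS}. A maximal Cohen-Macaulay module $M$ is free over $k[[x,y]]$. If $z$ acts on it by the matrix $\phi$, then $M$ is given by the matrix factorization $(z+\phi,z+\phi)$. Hence $\nu M\simeq M[1]\simeq M$, and $\underline{\End}_R(M)$ is selfinjective.
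\end{example}

In the rest of the paper we are in the situation of Theorem \ref{main}(2), and $\T:=\underline{\CM}R$. Thus $\tau\simeq1$, $\nu\simeq[1]$ and $[2]\simeq1$.

\subsection{Tubes and bounded families}

We begin with some standard properties of tubes.

\begin{lemma}\label{tubes}
Let $X_1,X_2,\dots$ be a tube, and choose irreducible morphisms $i_m:X_m\to X_{m+1}$.
\begin{enumerate}[\rm(1)]
\item There are triangles $X_m\xrightarrow{i_m}X_{m+1}\xrightarrow{p_{m+1}}X_1\to X_m[1]$ with $p_{m+1}\ne0$. We put $p_1:=1_{X_1}$.
\item Let $W$ be indecomposable and not isomorphic to any of $X_1,\dots,X_m$. Then every morphism $X_m\to W$ factors through $i_m$, and every morphism $W\to X_1$ factors through $p_{m+1}$.
\item A bounded family has only finitely many members in the tube. In particular, $\T$ has infinitely many tubes.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) and (2) by induction on $m$, for all choices of $i_m$. There is an Auslander-Reiten triangle
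\[X_m\xrightarrow{\binom{i_m}{q}}X_{m+1}\oplus X_{m-1}\xrightarrow{(q'\ i')}X_m\to X_m[1].\]
It shows that $i_m$ and $i'$ have isomorphic cones, and the cone of $i'$ is $X_1$ by induction. Since $i_m$ is not a split epimorphism, $p_{m+1}\ne0$. This proves (1).

Any morphism $X_m\to W$ has the form $ui_m+vq$. By induction $v=v'i'$ for some $v'$, so the morphism equals $(u-v'q')i_m$. The second half of (2) follows from Proposition \ref{reduction}(1).

For (3), note that $p_{m'}$ factors through $p_m$ whenever $m'>m$, by (2). So infinitely many $X_m$ with bounded $\mu$ would give arbitrarily long non-zero composites of radical morphisms. This contradicts Proposition \ref{facts}(2). The last assertion now follows from Proposition \ref{facts}(3).
\end{proof}

The next lemma produces new bounded families from old ones.

\begin{lemma}\label{transport}
Let $U\in\T$, and let $\mathcal Z$ be a bounded family with no member in $\add U$. For $Z\in\mathcal Z$, take a triangle
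\[V_Z\to U_Z\to Z\to V_Z[1]\]
in which $U_Z\to Z$ is a minimal right $(\add U)$-approximation. Then the objects $V_Z$ form a bounded family.
\end{lemma}

\begin{proof}
By Proposition \ref{reduction}(1), $V_Z\to U_Z$ is a left $(\add U)$-approximation. A summand of $V_Z$ in $\add U$ would therefore split off from $U_Z$ and map to zero in $Z$. By minimality there is no such summand. Since $V_Z=Z\langle-1\rangle$ in $\T/[\add U]$, the objects $V_Z$ are indecomposable and pairwise non-isomorphic. Finally, $U_Z$ has at most $\dim_k\T(U,Z)$ indecomposable summands, and $\mu(V_Z)\le\mu(U_Z)+\mu(Z)$.
\end{proof}

For the rest of this subsection and the next one, we fix a tube $X_1,X_2,\dots$ such that $X:=X_1$ satisfies $X\not\simeq X[1]$. Since $[1]$ permutes the tubes, such a tube exists under the assumption of Proposition \ref{not CM}. The objects $X_m[1]$ form a second tube. We call an object \emph{remote} if it has no summand in either of these two tubes. By Lemma \ref{tubes}(3), all but finitely many members of a bounded family are remote.

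The key step is the following result. It replaces the unbounded sequence $X_1,X_2,\dots$ by a bounded family.

\begin{proposition}\label{key}
Let $\gamma:X\to X'$ be a morphism with $\gamma p_m\ne0$ for all $m\ge1$. Then there is a bounded family $\V$ of remote objects such that $\gamma\circ\T(V,X)\ne0$ for all $V\in\V$.
\end{proposition}

\begin{proof}
Take a bounded family $\mathcal Z$ of remote objects, and an integer $\ell$ such that $\dim_k\T(Z^\pm,X')\le\ell-2$ for all $Z\in\mathcal Z$. Call a morphism $c:X_m\to Z$ \emph{primitive} if it does not factor through a radical morphism from $X_m$ to an object of $\add X_m^\pm$. Equivalently, $c$ is a component of some minimal right $(\add X_m^\pm)$-approximation of $Z$.

By Proposition \ref{facts}(1), after shifting some members of $\mathcal Z$, we may assume that each $Z\in\mathcal Z$ admits a primitive morphism $c_\ell:X_\ell\to Z$. Put $c_m:=c_{m+1}i_m$ for $m<\ell$.

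(i) We show that every $c_m$ is primitive. Suppose that $c_m=c'\rho$ for a radical morphism $\rho:X_m\to U'$ with $U'\in\add X_m^\pm$. Let $j:U'\to U''$ be the direct sum of copies of $i_m$ and $i_m[1]$, so that $U''\in\add X_{m+1}^\pm$. By Lemma \ref{tubes}(2), we can write $c'=c''j$ and $j\rho=\rho'i_m$.

The morphism $\rho'$ is radical. Indeed, each of its components $\rho'_s:X_{m+1}\to X_{m+1}$ satisfies $\rho'_si_m=i_m\rho_s$ with $\rho_s$ nilpotent, so it cannot be invertible. Now $(c_{m+1}-c''\rho')i_m=0$, and hence $c_{m+1}-c''\rho'=\tilde cp_{m+1}$ for some $\tilde c:X_1\to Z$. By Lemma \ref{tubes}(2) again, $\tilde c=\hat c\,i_m\cdots i_1$ for some $\hat c$. Therefore
\[c_{m+1}=c''\rho'+\hat c\,(i_m\cdots i_1p_{m+1})\]
is not primitive. The claim follows by descending induction.

(ii) The subspaces $A_m:=\{a\in\T(Z,X')\mid ac_m=0\}$ form a chain $A_1\supset\dots\supset A_\ell$. By the choice of $\ell$, there is $2\le m\le\ell$ with $A_{m-1}=A_m$. For this $m$, the morphism $\gamma p_m$ does not factor through $c_m$. Indeed, if $\gamma p_m=ac_m$, then $ac_{m-1}=\gamma p_mi_{m-1}=0$, and so $\gamma p_m=ac_m=0$.

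(iii) Passing to an infinite subfamily, we may assume that $m$ does not depend on $Z$. Apply Lemma \ref{transport} with $U=X_m^\pm$ to get triangles $V_Z\xrightarrow{u}U_Z\xrightarrow{c}Z\to V_Z[1]$. By (i), we may assume that $U_Z$ has a summand $X_m$ on which $c$ restricts to $c_m$. Let $g:U_Z\to X$ be the projection onto this summand followed by $p_m$. If $\gamma gu=0$, then $\gamma g$ factors through $c$, and so $\gamma p_m$ factors through $c_m$. This contradicts (ii). Hence the remote objects among the $V_Z$ form the desired family.
\end{proof}

\subsection{Proof of Proposition \ref{not CM}}

We first construct a fixed object which will be part of every algebra that we consider.

\begin{lemma}\label{N0}
There is a remote object $N_0\simeq N_0[1]$ with the following properties.
\begin{enumerate}[\rm(1)]
\item Every morphism $X\to X[1]$ factors through $\add N_0$.
\item There is a triangle $V\to U\to Z\to V[1]$ such that $V,Z\in\add N_0$ and $X$ is a summand of $U$.
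\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\ne s\in\End_\T(X)$. By Serre duality there is $r:X[-1]\to X$ with $sr\ne0$. By Lemma \ref{tubes}(2), $r$ factors through every $p_m$, so $sp_m\ne0$ for all $m$. Proposition \ref{key} then gives a remote object $V$ with $s\circ\T(V,X)\ne0$.

As $\End_\T(X)$ is finite dimensional, there is thus a remote object $N_0\simeq N_0[1]$ such that $\End_\T(X)$ acts faithfully on $\T(N_0,X)$. For a right $(\add N_0)$-approximation $F\to X$, the map $\T(X,X)\to\T(F,X)$ is injective. Its dual $\T(X[-1],F)\to\T(X[-1],X)$ is surjective. Shifting gives (1).

For (2), apply Lemma \ref{transport} to the object $X^\pm$, and choose $Z$ such that $Z$ and $V_Z$ are remote. We have $U_Z\ne0$ by Proposition \ref{facts}(1). After shifting the triangle if necessary, $X$ is a summand of $U_Z$. Now add $Z^\pm\oplus V_Z^\pm$ to $N_0$.
\end{proof}

The Cohen-Macaulay property has the following numerical consequence.

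\begin{lemma}\label{obstruction}
Let $N\simeq N[1]$ be a basic remote object with $N_0\in\add N$. Let $h$ satisfy $\dim_k\T(V,X)\le h$ for all indecomposable summands $V$ of $N$. Put
\[A:=\End_\T(N\oplus X),\qquad B:=\End_\T(N),\qquad Y:=\T(N,X)\in\mod B.\]
If $A$ is Cohen-Macaulay, then each indecomposable projective $B$-module has multiplicity at most $h$ in $P_1(Y)$.
\end{lemma}

\begin{proof}
Put $M:=N\oplus X$, and let $e\in A$ be the idempotent corresponding to $N$. Let $Q:=\T(M,N)=eA$ and $P:=\T(M,X)$. Then $B=eAe$ and $Y=Pe$. By Serre duality $Q\simeq D(Ae)$ is injective and $B$ is selfinjective.

(i) We show that $d:=\domdim A\ge1$. Let $X\to F'$ be a left $(\add N)$-approximation. By Lemma \ref{N0}(1), the map $\T(F',M[1])\to\T(X,M[1])$ is surjective. Its dual is an embedding of $P$ in $\T(M,F')\in\add Q$. Since $X\notin\add N$, the module $P$ is not injective.

(ii) We show that $\Ext^1_B(Y,Y)\ne0$, using the familiar ghost argument. Call a morphism a \emph{ghost} if $\T(N,-)$ sends it to zero. Take a triangle
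\[K\xrightarrow{j}F\xrightarrow{g}X\xrightarrow{\gamma}K[1]\]
with a right $(\add N)$-approximation $g$. Then $\gamma$ is a ghost. Since $N\simeq N[1]$, the sequence $0\to\T(N,K)\to\T(N,F)\to Y\to0$ is exact. Let $\omega:X\to X[1]$ be the connecting morphism of the Auslander-Reiten triangle. We have $\omega g=0$, so $\omega=\kappa[1]\gamma$ for some $\kappa:K\to X$.

Suppose that $\Ext^1_B(Y,Y)=0$. Then $\T(N,\kappa)$ extends to $\T(N,F)$, so $\kappa-\kappa'j$ is a ghost for some $\kappa':F\to X$. As $j[1]\gamma=0$, we may replace $\kappa$ by $\kappa-\kappa'j$. Then $\omega$ is a composite of two ghosts. Take the triangle in Lemma \ref{N0}(2) and a split epimorphism $\pi:U\to X$. The morphism $\gamma\pi$ vanishes on $V$, so it factors through $Z$. Hence $\omega\pi=\kappa[1]\gamma\pi=0$. This contradicts $\omega\ne0$.

(iii) We show that $d\le2$. Otherwise $I^0(P)$, $I^1(P)$ and $I^2(P)$ lie in $\add D(Ae)$. Multiplying them by $e$ gives the start of an injective coresolution of $Y$, and applying $\Hom_B(Ae,-)$ to it returns the exact sequence $I^0(P)\to I^1(P)\to I^2(P)$. So $\Ext^1_B(Ae,Y)=0$. This contradicts (ii), because $Y$ is a summand of $Ae$.

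(iv) Put $C:=\Omega^{-d}P$ and $T:=Q\oplus C$. By Proposition \ref{one vertex}, there is an isomorphism $\End_A(T)\simeq A$. The projective $\End_A(T)$-module $\Hom_A(T,Q)\simeq D\Hom_A(Q,T)$ is injective, and $P$ is the only non-injective indecomposable projective $A$-module. So, after composing with an inner automorphism, the isomorphism sends the idempotent corresponding to $Q$ to $e$.

It then restricts to an automorphism of $B$, and it identifies $Y$ with the twist of $\Hom_A(Q,C)=Ce$ by this automorphism. The modules $I^i(P)$ with $i<d$ lie in $\add D(Ae)$, so $Ce=\Omega_B^{-d}Y$. Hence the multiplicities in $P_1(Y)$ are a permutation of those in $P_1(\Omega_B^{-d}Y)$.

If $d=1$, then $P_1(\Omega_B^{-d}Y)$ is a summand of $P_0(Y)$. If $d=2$, it is a summand of $I^0(Y)$. The multiplicities in $P_0(Y)$ and $I^0(Y)$ are bounded by the composition multiplicities of $Y$, and these are at most $h$.
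\end{proof}

\begin{proof}[Proof of Proposition \ref{not CM}]
Suppose that $\End_\T(M)$ is Cohen-Macaulay for all $M\in\T$.

(i) We find a bounded family $\V$ of remote objects, each of which has a morphism to $X$ that does not factor through $\add N_0$. Let $\gamma:X\to X'$ be the cone of a right $(\add N_0)$-approximation $g$ of $X$. A morphism to $X$ factors through $\add N_0$ exactly when $\gamma$ annihilates it. By Lemma \ref{tubes}(2), $g$ factors through every $p_m$. So if $p_m$ factored through $g$, we would have $p_m=p_m\rho$ for a radical endomorphism $\rho$ of $X_m$, and hence $p_m=0$. Thus $\gamma p_m\ne0$ for all $m$, and Proposition \ref{key} gives $\V$.

Choose $b$ bounding $\mu$ on $\V$, on $X$ and on $N_0$. Let $h$ and $L$ be as in Proposition \ref{facts}(2), and let $n_0$ be the number of indecomposable summands of $N_0$. For a finite subset $\mathcal S\subset\V$, let $F_{\mathcal S}\to X$ be a minimal right approximation by the subcategory
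\[\add\Bigl(N_0\oplus\bigoplus_{V\in\mathcal S}V^\pm\Bigr).\]
Let $N_{\mathcal S}$ be the basic object with $\add N_{\mathcal S}=\add(N_0\oplus F_{\mathcal S}^\pm)$.

(ii) We show that the number of indecomposable summands of $N_{\mathcal S}$ is at most
\[\kappa:=2\sum_{j=0}^{L-1}(4h+n_0)^j.\]
Write $N=N_{\mathcal S}$ and $F=F_{\mathcal S}$, and use the notation of Lemma \ref{obstruction}. Powers of the radical are taken in $\add N$. The map $\T(N,F)\to Y$ is a projective cover.

Let $V$ be an indecomposable summand of $N$. The kernel of $\T(V,F)\to\T(V,X)$ lies in $\rad(V,F)$ and has codimension at most $h$. Its image in $\rad(V,F)/\rad^2(V,F)$ is a quotient of the part at $V$ of the top of $\Omega Y$. By Lemma \ref{obstruction}, this image has dimension at most $h$. Therefore
\[\dim_k\rad(V,F)/\rad^2(V,F)\le2h.\]
Applying this to $V[1]$ and shifting gives the same bound with $F[1]$ in place of $F$. So in the quiver of $\add N$, the arrows starting at any vertex have at most $4h+n_0$ different targets.

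On the other hand, fix $V$. By Proposition \ref{facts}(1), every indecomposable summand of $N$ receives a non-zero morphism from $V$ or $V[1]$. Since $\rad^L=0$, it is reached from $V$ or $V[1]$ by a path of length less than $L$. This proves the bound.

(iii) Choose a finite set $\mathcal S_0\subset\V$ with more than $L\kappa$ elements. Define $\mathcal S_{j+1}$ to be the set of members of $\mathcal S_j$ which are not summands of $N_{\mathcal S_j}$. By (ii), $\mathcal S_L$ is not empty. Take $V_L\in\mathcal S_L$ and a morphism $g_L:V_L\to X$ which does not factor through $\add N_0$.

For $j=L-1,\dots,0$ we construct an object $V_j\in\mathcal S_j\cup\mathcal S_j[1]$, a radical morphism $\rho_j:V_{j+1}\to V_j$ and a morphism $g_j:V_j\to X$, such that
\[g_j\rho_j\cdots\rho_{L-1}\]
does not factor through $\add N_0$. Given $g_{j+1}$, factor it through $F_{\mathcal S_j}$. This writes it as a sum of composites through indecomposable summands of $F_{\mathcal S_j}$, and at least one term $g_j\rho_j$ has the required property. Its middle object $V_j$ is not in $\add N_0$, so it lies in $\mathcal S_j\cup\mathcal S_j[1]$. Since $V_{j+1}\notin\add N_{\mathcal S_j}$, the morphism $\rho_j$ is radical.

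Thus $\rho_0\cdots\rho_{L-1}\ne0$, which contradicts the choice of $L$.
\end{proof}

\subsection{Proof of Proposition \ref{not self shift}}

The idea is that a tube is a formal one-parameter deformation of its first module, and that the shift reverses the parameter. The passage from a tube to a module over a power series ring is classical, see for example \cite{Kr}.

\begin{proof}[Proof of Proposition \ref{not self shift}]
Suppose that $X\simeq X[1]$ for all $X\in\T$. By Kn\"orrer periodicity \cite{Kn}, adding two squares to $f$ does not change $\T$. So we may assume that
\[R=S[[z]]/(z^2-g),\qquad S=k[[x_1,\dots,x_n]],\qquad g\in S.\]
Let $\n$ be the maximal ideal of $S$. A maximal Cohen-Macaulay $R$-module is a free $S$-module on which $z$ acts by a matrix $\phi$ with $\phi^2=g$, and the shift replaces $\phi$ by $-\phi$. So our assumption reads:
\begin{equation}\label{conjugate}
\text{every square matrix $\phi$ over $S$ with $\phi^2=g$ is conjugate to $-\phi$.}
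\end{equation}

(i) \emph{Gradings.} A \emph{grading} of $X\in\CM R$ is an $S$-linear involution $\epsilon$ with $\epsilon z=-z\epsilon$. An $R$-linear map is \emph{even} if it commutes with the gradings, and \emph{odd} if it anticommutes with them. The graded modules and even maps form the category $\CC$ of matrix factorizations of $g$. As $S/(g)$ has odd dimension, the Auslander-Reiten translation of $\CC$ sends $(X,\epsilon)$ to $(X,-\epsilon)$.

Let $(X,\epsilon)$ be indecomposable and non-projective in $\CC$. By \cite{Kn}, see also \cite[Chapter 8]{LW}, there are two possibilities. Either $X$ is indecomposable and $(X,\epsilon)\not\simeq(X,-\epsilon)$, or $X\simeq X'\oplus X'[1]$ with $X'\not\simeq X'[1]$. Our assumption excludes the second. Since $X\oplus X[1]$ always has a grading, every indecomposable module has one. Splitting $R$-linear maps into even and odd parts now shows that the Auslander-Reiten sequences of $\CC$ are Auslander-Reiten sequences of $\CM R$.

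(ii) \emph{A graded tube.} Only finitely many Auslander-Reiten sequences of $\CM R$ have a free summand in the middle term. By Lemma \ref{tubes}(3), there is a tube $X_1,X_2,\dots$ in which none of them occurs. We claim that there are gradings on the $X_m$, even maps $i_m:X_m\to X_{m+1}$ and odd maps $q_m:X_{m+1}\to X_m$ such that each
\begin{equation}\label{ladder}
0\to X_m\xrightarrow{\binom{i_m}{q_{m-1}}}X_{m+1}\oplus X_{m-1}\xrightarrow{(q_m\ \ -i_{m-1})}X_m\to0
\end{equation}
is an Auslander-Reiten sequence.

Once we have these sequences for $m\le j$, we have for all $l\geq1$
\begin{equation}\label{lifting}
\Hom_R(X_l,X_j)=k\,\iota_{jl}+q_j\Hom_R(X_l,X_{j+1}),
\end{equation}
where $\iota_{jl}:=i_{j-1}\cdots i_l$ for $l\le j$, and $\iota_{jl}:=0$ for $l>j$. Indeed, after subtracting a scalar if $l=j$, a map $X_l\to X_j$ has the form $q_ju+i_{j-1}v$. Now apply induction on $j$ to $v$, and use $i_{j-1}q_{j-1}=q_ji_j$.

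The claim for $m=1$ follows from (i). For $m>1$, (i) gives a sequence of the form \eqref{ladder} with the prescribed $i_{m-1}$, but with some odd irreducible map $q'$ in place of $q_{m-1}$. By \eqref{lifting} we have $q'=q_{m-1}w$ for some $w\in\End_R(X_m)$, which we may take to be even. Since $q'$ is irreducible, $w$ is an automorphism. Composing the left map of the sequence with $w^{-1}$ proves the claim.

(iii) \emph{The deformation.} By \eqref{ladder} and induction, each $q_m$ is surjective, and each $i_m$ is injective with cokernel $X_1$. Let $t$ act on $X_m$ by the odd endomorphism $i_{m-1}q_{m-1}=q_mi_m$. Then $t$ commutes with the $q_m$, we have $t^mX_m=0$, and $X_m/tX_m\simeq X_1$.

Let $r$ be the rank of $X_1$ over $S$. Then $X_m$ has rank $mr$ over $S$ and is generated by $r$ elements over $S[t]/(t^m)$. So it is free over this ring, and $q_m$ identifies $X_m$ with $X_{m+1}/t^mX_{m+1}$. Hence there is a matrix $\phi\in\Mat_r(S[[t]])$ with $\phi^2=g$ such that $X_m=(S[t]/(t^m))^r$, with $z$ acting by $\phi$, for all $m$.

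(iv) \emph{A commutative quotient.} Fix $m$, and put $\Lambda:=\End_R(X_m)$. Let $q:=q_m\cdots q_{2m-1}:X_{2m}\to X_m$, and put
\[I:=q\Hom_R(X_m,X_{2m})\subset\Lambda.\]
By \eqref{lifting} with $l=2m$, every map $X_{2m}\to X_m$ factors through $q$. So $I$ is a two-sided ideal. By \eqref{lifting} with $l=m$, we have $\Lambda=k[t]+I$. So $\Lambda/I$ is commutative. Since $q$ is surjective, $I$ contains all endomorphisms which factor through a free $R$-module.

We claim that $t^{m-1}\notin I$. Suppose that $t^{m-1}=qy$. Then $y$ has image in $t^{m-1}X_{2m}$, and multiplication by $t^{m-1}$ identifies $X_{m+1}$ with this submodule. Thus $t^{m-1}=t^{m-1}q_my'$ for some $y':X_m\to X_{m+1}$. The endomorphism $q_my'$ lies in the radical of the local ring $\Lambda$. So $t^{m-1}=0$ on $X_m$, which is false.

(v) \emph{Generic conjugacy.} We show that there is $u\in\Mat_r(S[[t]])$ with
\begin{equation}\label{u}
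u\phi=-\phi u\qquad\text{and}\qquad\det u\notin\n S[[t]].
\end{equation}
Let $\Phi$ be the $S[[t]]$-linear endomorphism $u\mapsto u\phi+\phi u$ of $\Mat_r(S[[t]])$. By the Artin-Rees lemma, there is $N\ge1$ such that each element of the image of $\Phi$ lying in $\n^N\Mat_r(S[[t]])$ belongs to $\Phi(\n\Mat_r(S[[t]]))$. So it suffices to solve \eqref{u} with the equation taken modulo $\n^N$.

By the strong approximation theorem \cite{PP}, there is $N'\ge N$ such that each solution $\psi\in\Mat_r(S)$ of $\psi^2=g$ modulo $\n^{N'}$ is congruent modulo $\n^N$ to an exact solution. By \eqref{conjugate}, every solution $\psi$ modulo $\n^{N'}$ is therefore conjugate to $-\psi$ modulo $\n^N$. This says that a certain morphism of $k$-schemes of finite type is surjective on $k$-points. By Chevalley's theorem it remains true over an algebraic closure of $k((t))$, and so it applies to $\phi$.

The congruence $u\phi\equiv-\phi u$ is linear in $u$, and invertibility is an open condition. Hence there is an invertible solution over the infinite field $k((t))$. Clearing denominators gives the required $u$.

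(vi) \emph{The contradiction.} Modulo $\n$, the element $\det u$ is $t^s$ times a unit for some $s\ge0$. Choose $e\ge1$ such that $\n^e$ annihilates $\T$. Then
\[t^{se}\in(\det u)S[[t]]+\n^eS[[t]].\]
Take $m:=se+2$ in (iv), so that $\n^e\Lambda\subset I$. Let $\epsilon$ be the grading of $X_m$, and let $u^{\rm adj}$ be the adjugate of $u$. Each of $\epsilon$, $u$ and $u^{\rm adj}$ anticommutes with $z$. Hence $a:=\epsilon u$ and $b:=u^{\rm adj}\epsilon$ belong to $\Lambda$. They satisfy
\[ba=\det u\qquad\text{and}\qquad at=-ta.\]
Since $\Lambda/I$ is commutative and $2\ne0$ in $k$, the second equation gives $at\in I$. The first then gives $(\det u)t\in I$. Therefore $t^{m-1}=t^{se+1}\in I$, which contradicts (iv).
\end{proof}

\begin{thebibliography}{CIM2}

\bibitem[Am]{Am} Amiot, C.: {\it On the structure of triangulated categories with finitely many indecomposables.} Bull. Soc. Math. France 135 (2007), 435--474.

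\bibitem[AR]{AR} Auslander, M.; Reiten, I.: {\it Cohen-Macaulay and Gorenstein Artin algebras.} Progr. Math. 95, Birkh\"auser, Basel, 1991, 221--245.

\bibitem[BGS]{BGS} Buchweitz, R.-O.; Greuel, G.-M.; Schreyer, F.-O.: {\it Cohen-Macaulay modules on hypersurface singularities II.} Invent. Math. 88 (1987), 165--182.

\bibitem[CIM]{CIM} Chan, A.; Iyama, O.; Marczinzik, R.: {\it Auslander-Reiten's Cohen-Macaulay algebras and contracted preprojective algebras.} arXiv:2409.05603.

\bibitem[CIM2]{CIM2} Chan, A.; Iyama, O.; Marczinzik, R.: {\it Preprojective algebras and generalisations: A short survey.} arXiv:2606.25694.

\bibitem[D1]{D1} Dieterich, E.: {\it The Auslander-Reiten quiver of an isolated singularity.} Lecture Notes in Math. 1273, Springer, Berlin, 1987, 244--264.

\bibitem[D2]{D2} Dieterich, E.: {\it Reduction of isolated singularities.} Comment. Math. Helv. 62 (1987), 654--676.

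\bibitem[GK]{GK} Greuel, G.-M.; Kr\"oning, H.: {\it Simple singularities in positive characteristic.} Math. Z. 203 (1990), 339--354.

\bibitem[HPR]{HPR} Happel, D.; Preiser, U.; Ringel, C. M.: {\it Binary polyhedral groups and Euclidean diagrams.} Manuscripta Math. 31 (1980), 317--329.

\bibitem[HU]{HU} Honma, T.; Usui, S.: {\it Cohen-Macaulay truncated path and Nakayama algebras.} arXiv:2610.15386.

\bibitem[HW]{HW} Huneke, C.; Wiegand, R.: {\it Tensor products of modules, rigidity and local cohomology.} Math. Scand. 81 (1997), 161--183.

\bibitem[IZ]{IZ} Iyama, O.; Zhang, X.: {\it Tilting modules over Auslander-Gorenstein algebras.} Pacific J. Math. 298 (2019), 399--416.

\bibitem[J]{J} J\o rgensen, P.: {\it Quotients of cluster categories.} Proc. Roy. Soc. Edinburgh Sect. A 140 (2010), 65--81.

\bibitem[Ke]{Ke} Keller, B.: {\it On triangulated orbit categories.} Doc. Math. 10 (2005), 551--581.

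\bibitem[Kn]{Kn} Kn\"orrer, H.: {\it Cohen-Macaulay modules on hypersurface singularities I.} Invent. Math. 88 (1987), 153--164.

\bibitem[Kr]{Kr} Krause, H.: {\it Generic modules over Artin algebras.} Proc. London Math. Soc. (3) 76 (1998), 276--306.

\bibitem[LW]{LW} Leuschke, G.; Wiegand, R.: {\it Cohen-Macaulay representations.} Math. Surveys Monogr. 181, Amer. Math. Soc., Providence, RI, 2012.

\bibitem[Mu]{Mu} M\"uller, B. J.: {\it The classification of algebras by dominant dimension.} Canad. J. Math. 20 (1968), 398--409.

\bibitem[Ni]{Ni} Nishida, K.: {\it Dualizing modules for orders and Artin algebras.} Algebr. Represent. Theory 5 (2002), 137--147.

\bibitem[PP]{PP} Pfister, G.; Popescu, D.: {\it Die strenge Approximationseigenschaft lokaler Ringe.} Invent. Math. 30 (1975), 145--174.

\bibitem[Sh]{Sh} Sharp, R. Y.: {\it Finitely generated modules of finite injective dimension over certain Cohen-Macaulay rings.} Proc. London Math. Soc. (3) 25 (1972), 303--328.

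\bibitem[XZ]{XZ} Xiao, J.; Zhu, B.: {\it Locally finite triangulated categories.} J. Algebra 290 (2005), 473--490.

\bibitem[Y]{Y} Yoshino, Y.: {\it Cohen-Macaulay modules over Cohen-Macaulay rings.} London Math. Soc. Lecture Note Ser. 146, Cambridge University Press, 1990.

\end{thebibliography}
\end{document}
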